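\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\leg}{\Lambda}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Closing Up a Short Lagrangian Cobordism]{Closing Up a Short Lagrangian Cobordism between Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabloff and Traynor proved that an exact Lagrangian cobordism which contracts a Legendrian unknot by a factor $\sigma<1$ has length at least $\ln\frac1\sigma$. We give a one-page proof: the two ends of a shorter cobordism could be joined to form a closed exact Lagrangian in $T^*(S^1\times\rr^n)$, which Gromov's theorem forbids. The argument uses no Legendrian invariants and applies to every closed Legendrian in $\rr^{2n+1}$. We also recover the sharp bounds for Hopf links and for packings of cylinders without Legendrian Contact Homology.
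\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and Motivation}

A Lagrangian cobordism between Legendrians is cylindrical outside some slab $[s_-,s_+]\times\rr^{2n+1}$ of the symplectization, and its \textbf{length} is the least width of such a slab. Sabloff and Traynor introduced this measurement in \cite{st}. Their leading result is that a Legendrian unknot can be dilated in arbitrarily little length, whereas contracting it takes a definite amount.

Their proof of the lower bound passes through Legendrian Contact Homology (LCH). It needs cobordism maps \cite{ekholm,ehk}, capacities defined by a filtration, a fundamental class supplied by duality, and the theorem that cobordism maps respect this class. For links, it also needs the exact sequence of \cite{cdgg-cob}. Li \cite[Theorems 4.10 and 4.11]{li} found a second proof, based on a cobordism functor for microlocal sheaves and the barcodes of such sheaves. Related estimates were obtained by Dimitroglou Rizell and Sullivan \cite{drs} from displacement energy, and by Entov and Polterovich \cite{ep} from persistence modules.

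These approaches all attach an invariant to the ends and follow it through the cobordism. We show that the contraction theorem needs no such invariant.

\subsection{Results}

Fix $n\geq1$. For a Legendrian $\leg\subset\rr^{2n+1}$ and $\sigma>0$, write $\leg^\sigma$ for its image under $(x,y,z)\mapsto(x,\sigma y,\sigma z)$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\leg\subset\rr^{2n+1}$ be any nonempty closed Legendrian submanifold. The infimum of the lengths of Lagrangian cobordisms from $\leg$ to $\leg^\sigma$ is $\max\{0,\ln\frac1\sigma\}$.
\end{thm}

Let $U$ be the flying saucer with one Reeb chord, of height $1$. The case $\leg=U$ is \cite[Theorem 1.1]{st}. For other Legendrians, the theorem closes the gap between upper and lower bounds pointed out in \cite[Remark 6.2]{st}. It requires no augmentation, so it covers stabilized and loose Legendrians as well.

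Next we consider links. Write $U+m$ for the translate of $U$ by $m$ in the $z$ direction. Given $0=u_0<u_1<\dots<u_k<u_{k+1}=1$ with $k\geq 1$, set
\[H(u)=\bigcup_{j=0}^k\,(U+u_j),\qquad \Delta_ju=u_{j+1}-u_j\quad(0\leq j\leq k).\]

\begin{thm}\label{thm:links}
Consider Lagrangian cobordisms from $H(u)$ to $H(v)$ that are disjoint unions $L_0\sqcup\dots\sqcup L_k$, with $L_j$ running from $U+u_j$ to $U+v_j$. The infimum of their lengths is
\[\max_{0\leq j\leq k}\ \ln\frac{\Delta_ju}{\Delta_jv},\]
and it is approached by unions of cylinders.
\end{thm}

For $k=1$ the infimum is $\max\{\ln\frac{u_1}{v_1},\ln\frac{1-u_1}{1-v_1}\}$, which is the Hopf link theorem \cite[Theorem 1.2]{st}. The general case yields the packing theorem \cite[Theorem 6.4]{st}; see Corollary~\ref{cor:packing}.

\subsection{Tools}

In cotangent coordinates, the cylinder over $\leg$ is a family of copies of $\leg$ that grow linearly. We may change the rate of growth freely, provided it stays positive. A cobordism that violates Theorem~\ref{thm:main} finishes with a copy of $\leg$ smaller than the one it began with. We let that copy grow back to its original size and identify the two ends. After a translation, the result is a closed exact Lagrangian in $T^*(S^1\times\rr^n)$, contradicting a theorem of Gromov from 1985. Nothing else is cited in the proof.

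For links, we close up two neighboring components using Mohnke's construction \cite{mohnke}. Chantraine \cite{chantraine} observed that Gromov's theorem prevents a filling and a cap of the Hopf link from being glued exactly. Dimitroglou Rizell \cite{rizell} used Mohnke's filling and cap of a two-copy to build closed exact Lagrangians in overtwisted symplectizations. Section~\ref{ssec:cap} is a quantitative version of those ideas. The last gap $\Delta_k$ needs one more classical tool, the Floer homology of two exact Lagrangians, which we apply to a complex with two generators. The upper bounds come from the constructions of \cite{st}, rewritten in our coordinates.

Section~\ref{sec:background} fixes conventions and states the two classical theorems. Section~\ref{sec:constructions} gives the upper bounds. Theorem~\ref{thm:main} is completed in Section~\ref{sec:closing}, and Theorem~\ref{thm:links} in Section~\ref{sec:links}. The capacity inequality \cite[Theorem 1.5]{st} plays no role in these proofs, but Section~\ref{sec:capacity} records a condensed proof of it. We do not revisit its application to loops of Legendrians.

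\section{Cobordisms, Primitives, and Lengths}\label{sec:background}

\subsection{Notation}

Give $\rr^{2n+1}$ the contact form $\alpha=dz-y\cdot dx$. Using the coordinate $t=e^s$, its symplectization is $S=(0,\infty)\times\rr^{2n+1}$ with Liouville form $\lambda=t\alpha$.

\begin{defn}
A \textbf{Lagrangian cobordism} from $\leg_-$ to $\leg_+$ is a properly embedded Lagrangian $L\subset S$ for which there are levels $0<t_-\leq t_+$ such that:
\begin{enumerate}
\item $L$ is the cylinder over $\leg_-$ for $t\leq t_-$, is the cylinder over $\leg_+$ for $t\geq t_+$, and is compact in between;
\item $\lambda|_L=df$, where $f$ equals a constant $f_-$ for $t\leq t_-$ and a constant $f_+$ for $t\geq t_+$.
\end{enumerate}
Its \textbf{length} $\ell(L)$ is the infimum of $\ln(t_+/t_-)$ over all such levels.
\end{defn}

This is the definition of \cite{st} without the assumption of orientability. The cobordisms we construct are diffeomorphic to $\rr\times\leg_-$, so the results hold with or without that assumption. Whenever $\ell(L)<b$, we choose $t_\pm$ so that $\ln(t_+/t_-)<b$ and $L$ is also cylindrical in a neighborhood of both levels.

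We identify $S$ with $T^*((0,\infty)\times\rr^n)$ by
\[(t,x,y,z)\mapsto(t,x;\tau,\xi)=(t,x;z,ty).\]
The canonical form $\beta=\tau\,dt+\xi\cdot dx$ then satisfies
\begin{equation}\label{eq:forms}
\beta=d(t\tau)-\lambda,
\end{equation}
so $\beta$ and $\lambda$ have the same exact Lagrangians.

A \textbf{filling} is an exact Lagrangian cobordism whose negative end is empty. Theorem~\ref{thm:links} uses two standard facts about $U$. First, its unique Reeb chord projects to a transverse double point in $(x,y)$-space. Second, $U$ has a filling by a disk $D$ (see \cite{bst}). Since the chord has height $1$, the Legendrians $U$ and $U+m$ meet only when $m\in\{-1,0,1\}$.

\subsection{Two Classical Theorems}

\begin{thm}[Gromov {\cite[\S2.3]{gromov}}; see also \cite{ls}]\label{thm:gromov}
If $Q$ is a connected noncompact manifold without boundary, then $T^*Q$ contains no nonempty closed embedded exact Lagrangian.
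\end{thm}

We use only $Q=S^1\times\rr^n$ and $Q=(0,\infty)\times\rr^n$. In these cases, the theorem is the familiar statement that a closed exact Lagrangian cannot be displaced, applied to translation in $x$.

The second theorem is needed only in Section~\ref{ssec:unlink}.

\begin{thm}[Floer \cite{floer}; see {\cite[\S5]{ks}} for Legendrian ends]\label{thm:floer}
Let $N_0,N_1\subset S$ be transverse fillings of disjoint Legendrians, with $\lambda|_{N_i}=df_i$. The $\ff_2$-vector space with basis $N_0\cap N_1$ carries a differential that only connects points with different values of the action $f_1-f_0$. Its homology is invariant under compactly supported Hamiltonian isotopies of $N_1$.
\end{thm}

This is ordinary Lagrangian Floer homology in $\cc^{n+1}$. Indeed, $\rr^{2n+1}$ is contactomorphic to the complement of a point in $S^{2n+1}$ \cite[Proposition 2.1.8]{geiges}. Hence $S$ embeds in $\cc^{n+1}$ preserving Liouville forms, and fillings become exact Lagrangians with conical ends.

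\section{Constructions of Short Cobordisms}\label{sec:constructions}

\subsection{Growing a Legendrian}

Fix a closed Legendrian $\leg$. For a smooth function $r$ on an interval $I$ with $r>0$ and $r'>0$, define
\[C_r=\{(t,x;\,r'(t)z,\ r(t)y)\;:\;t\in I,\ (x,y,z)\in\leg\}\subset T^*(I\times\rr^n).\]
For example, $C_{\sigma t}$ is the cylinder over $\leg^\sigma$. On $C_r$, the letter $z$ always denotes the height of the corresponding point of $\leg$.

\begin{lem}\label{lem:grow}
$C_r$ is an embedded Lagrangian, and $\beta|_{C_r}=d(rz)$.
\end{lem}

\begin{proof}
Since $r$ and $r'$ never vanish, $C_r$ is the image of $I\times\leg$ under a diffeomorphism of the ambient spaces. On $\leg$ we have $y\cdot dx=dz$, so $\beta=r'z\,dt+r\,dz$.
\end{proof}

\begin{prop}[cf.\ {\cite[Proposition 3.7]{st}}]\label{prop:upper}
If $T>\max\{1,\frac1\sigma\}$, there is a Lagrangian cobordism from $\leg$ to $\leg^\sigma$ of length at most $\ln T$.
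\end{prop}

\begin{proof}
As $1<\sigma T$, we can choose $r$ on $(0,\infty)$ with $r'>0$, with $r=t$ for $t\leq1$, and with $r=\sigma t$ for $t\geq T$. By \eqref{eq:forms}, $\lambda$ has the primitive $(tr'-r)z$ on $C_r$, and this vanishes on both ends.
\end{proof}

\subsection{Shifting the Components of a Link}

For $p\in\rr^{2n+1}$, let $p+m$ denote its vertical translate by $m$. A smooth function $m(t)$ defines a symplectomorphism of $S$ by
\begin{equation}\label{eq:shift}
\Phi_m(t,p)=(t,p+m(t)),\qquad \Phi_m^*\lambda=\lambda+t\,m'(t)\,dt.
\end{equation}

\begin{prop}[cf.\ {\cite[\S\S6.2--6.3]{st}}]\label{prop:upper-links}
If $T>\Delta_ju/\Delta_jv$ for all $j$, there is a union of cylinders as in Theorem~\ref{thm:links} of length at most $\ln T$.
\end{prop}

\begin{proof}
The vectors $\Delta u$ and $\Delta v$ lie in the open simplex $\{w_j>0,\ \sum w_j=1\}$; in particular, $T>1$. For small $\epsilon>0$, the simplex also contains
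\[\bar w=\frac{(T-\epsilon)\Delta v-(1+\epsilon)\Delta u}{T-1-2\epsilon}.\]
Take a partition of unity $\chi_0,\chi_1,\chi_2$ on $(0,\infty)$ with $\chi_0=1$ for $t\leq1$, with $\chi_2=1$ for $t\geq T$, and with $\int_1^T\chi_0=\int_1^T\chi_2=\epsilon$. The path $w=\chi_0\Delta u+\chi_1\bar w+\chi_2\Delta v$ stays in the simplex, and $\int_1^Tw\,dt=T\Delta v-\Delta u$.

Put $m_j=\sum_{i<j}w_i$ and $L_j=\Phi_{m_j}((0,\infty)\times U)$ for $0\leq j\leq k$. These cylinders have the required ends. They are disjoint because $0<m_j-m_i<1$ for $i<j$. Finally,
\[\int_1^Tt\,m_j'\,dt=Tv_j-u_j-\int_1^Tm_j\,dt=0,\]
so by \eqref{eq:shift} each $L_j$ has a primitive that vanishes on both ends.
\end{proof}

\section{Closed Lagrangians from Short Cobordisms}\label{sec:closing}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:close}
If there is a Lagrangian cobordism $L$ from $\leg$ to $\leg^\sigma$ with $\ell(L)<\ln\frac1\sigma$, then $T^*(S^1\times\rr^n)$ contains a closed embedded exact Lagrangian.
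\end{prop}

\begin{proof}
Choose $t_\pm$ with $\sigma t_+<t_-$, so that $L$ agrees with $C_t$ near $t_-$ and with $C_{\sigma t}$ near $t_+$. Set $P=t_++1-t_-$. Because $\sigma t_+<t_-$, there is a function $r$ on $[t_+,t_++1]$ with $r'>0$ such that
\[r(t)=\sigma t\ \text{ near } t_+,\qquad r(t)=t-P\ \text{ near } t_++1.\]
By Lemma~\ref{lem:grow},
\[K=\bigl(L\cap\{t_-\leq t\leq t_+\}\bigr)\cup C_r\]
is a compact embedded Lagrangian lying over $t_-\leq t\leq t_-+P$. Near its top it is $C_{t-P}$, which is the translate by $P$ in the $t$ direction of its bottom $C_t$. Thus $K$ descends to a closed embedded Lagrangian in $T^*(\rr/P\zz\times\rr^n)$.

It remains to arrange exactness. By \eqref{eq:forms}, the function $g=t\tau-f$ is a primitive of $\beta$ on $L$. Near $t_+$ it equals $rz-f_+$, and by Lemma~\ref{lem:grow} this formula extends it over $C_r$. On the two boundaries of $K$ we then have
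\[g=t_-z-f_-\ \text{ at } t=t_-,\qquad g=t_-z-f_+\ \text{ at } t=t_-+P.\]
These differ by a constant. Translate $K$ by $\tau\mapsto\tau+c$, where $c=(f_+-f_-)/P$. The translate still descends to a closed embedded Lagrangian. Its primitive $g+ct$ takes equal values on the two boundaries, so the primitive descends as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lengths are nonnegative. By Proposition~\ref{prop:close} and Theorem~\ref{thm:gromov}, they are also at least $\ln\frac1\sigma$. Proposition~\ref{prop:upper} shows that the resulting bound is sharp.
\end{proof}

\section{Applications to Linked Boundaries}\label{sec:links}

Let $L=L_0\sqcup\dots\sqcup L_k$ be as in Theorem~\ref{thm:links}. In view of Proposition~\ref{prop:upper-links}, the theorem follows once we prove
\begin{equation}\label{eq:gap}
t_-\,\Delta_ju\leq t_+\,\Delta_jv\qquad(0\leq j\leq k).
\end{equation}
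We treat the cases $j<k$ and $j=k$ separately.

\subsection{Capping Two Neighboring Components}\label{ssec:cap}

\begin{prop}
Inequality \eqref{eq:gap} holds for $j<k$.
\end{prop}

\begin{proof}
Suppose not, and pick $c$ with $t_+\Delta_jv<c<t_-\Delta_ju$. Following Mohnke \cite{mohnke}, consider the map
\[\iota:U\times(0,\infty)\times\rr\to S,\qquad\iota(p,t,m)=(t,p+m).\]
It satisfies $\iota^*\lambda=t\,dm$, and it is an embedding when $m$ is restricted to an interval of length less than $1$.

Choose two embedded arcs in the $(t,m)$ half-plane:
\begin{itemize}
\item $\gamma_-$ in $(0,t_-]\times[u_j,u_{j+1}]$, from $(t_-,u_j)$ to $(t_-,u_{j+1})$;
\item $\gamma_+$ in $[t_+,\infty)\times[v_j,v_{j+1}]$, from $(t_+,v_j)$ to $(t_+,v_{j+1})$.
\end{itemize}
Require $\gamma_\pm$ to meet $\{t=t_\pm\}$ only at its endpoints and to be parallel to the $t$-axis near them. The integral $\int t\,dm$ is the area between the arc and $\{t=0\}$. It can take any value in $(0,t_-\Delta_ju)$ for $\gamma_-$, and any value above $t_+\Delta_jv$ for $\gamma_+$. Make both integrals equal to $c$.

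The union
\[\iota(U\times\gamma_-)\ \cup\ \bigl((L_j\sqcup L_{j+1})\cap\{t_-\leq t\leq t_+\}\bigr)\ \cup\ \iota(U\times\gamma_+)\]
is a closed embedded Lagrangian in $S$. On it, $\lambda$ has the primitive given by $f$ on $L_j$, by $f+c$ on $L_{j+1}$, and by $f_\pm+\int t\,dm$ on $\iota(U\times\gamma_\pm)$, where we integrate from the start of the arc. This contradicts Theorem~\ref{thm:gromov}.
\end{proof}

\subsection{Unlinking the Outer Components}\label{ssec:unlink}

\begin{prop}
Inequality \eqref{eq:gap} holds for $j=k$.
\end{prop}

\begin{proof}
Write $u=u_k$ and $v=v_k$, and suppose that $(1-v)t_+<(1-u)t_-$. We will lift both ends of $L_k$ off $L_0$, creating two intersection points of equal action.

Choose $a_-<t_-$ and $a_+>t_+$ with $(1-v)a_+<(1-u)a_-$. Fix $R>1$ larger than the oscillation of $z$ on the disk $D$. Take a smooth function $m:(0,\infty)\to[0,R]$ such that:
\begin{itemize}
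\item $m=0$ on $[t_-,t_+]$, and $m$ is monotone on each side of this interval;
\item $m=R$ for all small $t$ and for all large $t$;
\item $m(a_-)=1-u$, $m(a_+)=1-v$, and $m'(a_\pm)\neq0$.
\end{itemize}
Set $F(t)=\int_{t_-}^t s\,m'(s)\,ds$. Monotonicity gives
\[0<F(a_+)\leq(1-v)a_+<(1-u)a_-\leq F(a_-).\]
For $\kappa>1$, replace $m(t)$ by $m(t/\kappa)$ on $t\geq\kappa t_+$ and by $0$ on $[t_+,\kappa t_+]$. This multiplies both $a_+$ and $F(a_+)$ by $\kappa$, so we may assume that $F(a_+)=F(a_-)$.

For small $t$, the Lagrangians $L_0$ and $\Phi_m(L_k)$ are the cylinders over $U$ and $U+u+R$. Replace these negative ends by $D$ and $D+u+R$, after rescaling $t$ so that the disks are already cylindrical at the level where we cut. The two disks are disjoint by the choice of $R$. We obtain fillings $N_0$ and $N_1$, whose primitives extend $f$ and $f+F$, respectively.

These fillings do not meet over $[t_-,t_+]$, since $L_0\cap L_k=\emptyset$. At any other level above the disks, their slices are $U$ and a translate of $U$ by $u+m(t)>0$ or $v+m(t)>0$. The slices meet only when this shift equals $1$. Hence $N_0\cap N_1$ consists of two points, one at each level $a_\pm$. Both are transverse, because the chord of $U$ is transverse and $m'(a_\pm)\neq0$. Their actions are $(f_\pm+F(a_\pm))-f_\pm$, which are equal. The Floer differential therefore vanishes, and the homology in Theorem~\ref{thm:floer} has dimension $2$.

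On the other hand, choose $T>t_+$ with $m=R$ on $[T,\infty)$. Let $\mu(t)\geq0$ be a large constant for $t\leq T$ and vanish for $t\geq T+1$. The isotopy $\Phi_{s\mu}$, $0\leq s\leq1$, is generated by a Hamiltonian that depends only on $t$. It moves only a compact part of $N_1$, so it can be cut off to have compact support. Over $t\leq T$, the filling $\Phi_\mu(N_1)$ lies entirely above $N_0$ in the $z$ direction. Over $t\geq T$, the slices are $U$ and $U+v+R+\mu(t)$, which are disjoint. Thus the Floer homology vanishes, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:links}.

\subsection{Packing Cylinders}

\begin{cor}\label{cor:packing}
Let $u_j=\frac j{k+1}$. If a cobordism as in Theorem~\ref{thm:links} has length at most $1$, then
\[\frac{i-j}{(k+1)e}\leq v_i-v_j\leq1-\frac{(k+1)-(i-j)}{(k+1)e}\qquad(0\leq j<i\leq k).\]
If these inequalities are strict, then such a cobordism exists.
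\end{cor}

\begin{proof}
By Theorem~\ref{thm:links}, it is necessary that every gap of $v$ be at least $\frac1{(k+1)e}$, and it is sufficient that every gap exceed this number. Summing the gaps between $v_j$ and $v_i$ gives the left inequality, and summing the remaining gaps gives the right one. Conversely, the conditions on single gaps are the left inequalities with $i=j+1$ and the right inequality with $(i,j)=(k,0)$.
\end{proof}

\section{The Capacity Inequality}\label{sec:capacity}

The inequality \cite[Theorem 1.5]{st} is a statement about LCH, so its proof must refer to the disks that define that theory. The argument below has the same mechanism as the one in \cite{st}, namely the energy estimate of \cite{cdgg-conc}. We only shorten it by working with a single cocycle.

Let $L$ be a Lagrangian cobordism between chord generic Legendrians $\leg_\pm\subset J^1M$, where $M$ is closed or Euclidean. Let $J$ be a generic compatible almost complex structure, and suppose that $L$ and $J$ are cylindrical outside $[t_-,t_+]$. An augmentation of $\leg_-$ induces one of $\leg_+$, together with a map $\psi:A_-\to A_+$ of linearized cochain complexes \cite{ekholm,ehk}. These complexes have the Reeb chords as bases. By definition, a chord $a$ occurs in $\psi(b)$ only if some $J$-holomorphic disk with boundary on $L$ has its positive puncture at $a$ and negative punctures $b_1,\dots,b_q$ that include $b$.

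Let $F^wA$ be the subcomplex spanned by the chords of height $h\geq w$. The \textbf{capacity} $c(\theta)\in(0,\infty]$ of a class $\theta$ is the supremum of those $w$ for which $\theta$ vanishes in $H^*(A/F^wA)$. Such vanishing means exactly that $\theta$ has a representative in $F^wA$.

\begin{prop}
For every $\theta\in H^*(A_-)$, we have $t_-\,c(\theta)\leq t_+\,c(\psi_*\theta)$.
\end{prop}

\begin{proof}
Let $\rho(t)$ be the point of $[t_-,t_+]$ nearest to $t$. The form $d(\rho\alpha)$ is nonnegative on $J$-complex lines, and $\rho\alpha|_L=df$. Apply Stokes' theorem to a disk as above. The boundary arcs contribute zero in total, because $f$ has the same limit on both sides of each puncture. Hence
\[0\leq t_+h(a)-t_-\sum_ih(b_i)\leq t_+h(a)-t_-h(b).\]
So $\psi$ sends any representative of $\theta$ in $F^wA_-$ to a representative of $\psi_*\theta$ in $F^{wt_-/t_+}A_+$.
\end{proof}

Taking $[t_-,t_+]$ minimal gives $\ell(L)\geq\ln c(\theta)-\ln c(\psi_*\theta)$ whenever $\psi_*\theta\neq0$.

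\end{document}
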